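\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\begin{center}
\textbf{\Large Global attractivity for the repressilator\\ up to the boundary of local stability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the six-dimensional repressilator of Elowitz and Leibler, with arbitrary transcription rate, leakage, Hill exponent $n\ge1$ and ratio of degradation rates. Its positive equilibrium is shown to be globally asymptotically stable exactly when the linearisation has no eigenvalue with positive real part. Thus local stability implies global stability, and oscillations never coexist with a stable equilibrium. The result holds for every repression function satisfying a Schwarzian-type inequality.
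\end{abstract}

\section{Introduction}

The repressilator
\begin{equation}\label{R}
m_i'=-m_i+f(p_{i-1}),\qquad p_i'=\beta(m_i-p_i),\qquad i\in\mathbb Z/3\mathbb Z,
\end{equation}
with the Hill function
\begin{equation}\label{Hill}
f(p)=\frac{\alpha}{1+p^n}+\alpha_0\qquad(\alpha>0,\ \alpha_0\ge0,\ n\ge1),
\end{equation}
has been a basic model of synthetic biology since the work of Elowitz and Leibler \cite{EL}. It describes three genes, each repressed by the protein of the preceding one. The variables $m_i,p_i$ are mRNA and protein concentrations, and $\beta>0$ is the ratio of the protein and mRNA degradation rates. See \cite{BM,Smith} for earlier studies of cyclic gene models.

There is a unique equilibrium $E=(K,\dots,K)$, where $f(K)=K$. Its linear stability is decided by the {\it gain} $\gamma=-f'(K)$. The stability diagram in \cite{EL} amounts to saying that $E$ is stable for $\gamma<\Gamma$ and unstable for $\gamma>\Gamma$, where
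\begin{equation}\label{Gamma}
\Gamma=\frac{4}{1+\sqrt{1+3\nu}}\in\Big[\frac43,2\Big),\qquad \nu=\frac{4\beta}{(1+\beta)^2}\in(0,1].
\end{equation}

This diagram is usually read as the border between convergence and oscillation, but it only gives local information. By the Poincar\'e--Bendixson theory of Mallet-Paret and Smith \cite{MPS}, solutions approach either $E$ or a periodic orbit; see M\"uller et al.\ \cite{Mu}, Tyler et al.\ \cite{TSW} and, for related loops, Guilberteau \cite{Gu}. These results allow a periodic orbit to coexist with a stable equilibrium. Convergence has long been expected in the stable case for negative feedback loops of Hill type (see the account in \cite{KGM}). It cannot follow from monotonicity alone: Arcak and Sontag \cite[Section 2]{AS2} gave a numerical example of coexistence in a loop with decreasing feedback. As far as we know, it has remained open whether local stability implies global stability for \eqref{R}--\eqref{Hill}.

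The closest results are of two kinds. Banks and Mahaffy \cite{BM} treated $n=1$, and the negative Schwarzian method of Allwright \cite{Al}, developed for cyclic systems by Enciso \cite{En}, reaches the gain $\gamma=1$. The secant criterion of Arcak and Sontag \cite{AS1,AS2} gives global stability when all slopes of $f$, or of its chords through $(K,K)$, stay below a constant smaller than $4/3$. Both kinds of criteria are independent of $\beta$. Since $\Gamma=4/3$ for $\beta=1$, no such criterion can cover the range $4/3<\gamma\le\Gamma$.

Our starting point is the method of Faria and Prates \cite{FP} for Nicholson's equation with mixed monotonicities, which builds on El-Morshedy and Ruiz-Herrera \cite{MR}. They evaluate the equation at extremal points of a solution to obtain an interval covered by its image under a decreasing map. The sign of the Schwarzian derivative then turns a condition at the fixed point into a global one. For \eqref{R}, a direct application of this idea stops at $\gamma=1$. Here we use its two ingredients to find a coordinate in which the slope of $f$ is largest at $K$, and to bound the velocities of solutions in that coordinate. These bounds allow us to construct a Lyapunov function for all $\gamma\le\Gamma$.

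Throughout, $f\in C^1[0,\infty)\cap C^3(0,\infty)$ is positive, with $f'<0$ on $(0,\infty)$. The phase space is $[0,\infty)^6$, and $E$ is called {\it globally asymptotically stable} if it is stable and attracts all solutions in this set. With $Sf=f'''/f'-\frac32(f''/f')^2$ denoting the Schwarzian derivative, our hypothesis on the shape of $f$ is
\begin{itemize}
\item[(H)] $\displaystyle Sf(p)+\frac{\gamma-1}{2(\gamma+1)}\Big(\frac{f''(p)}{f'(p)}\Big)^2<0$ for $p>0$.
\end{itemize}
Every function \eqref{Hill} satisfies (H), as we shall check.

Section 2 deals with permanence and local stability. In Section 3 we prove the main result, Theorem \ref{main}, and apply it to Hill functions. Section 4 contains some conclusions.

\section{Permanence and local stability}
Since $0<f\le f(0)$, the cube $[0,f(0)+1]^6$ is positively invariant and absorbs all bounded sets. Its $\omega$-limit set $\A$ is therefore the global attractor \cite{Ha}: it is compact, invariant and stable, and it attracts bounded sets. Through each point of $\A$ passes a solution which is defined on $\R$ and stays in $\A$. So $E$ is globally asymptotically stable if $\A=\{E\}$.

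Let $J$ be the smallest interval containing the coordinates $p_1,p_2,p_3$ of all points of $\A$. The two linear steps of each gene commute, and we shall use both orders. Let $\lambda$ run through the pair $(1,\beta)$, let $\lambda^*=\beta/\lambda$ be the other rate, and put
\[
z_{i,\lambda}=p_i+p_i'/\lambda .
\]
Thus $z_{i,\beta}=m_i$ and $z_{i,1}=p_i+\beta(m_i-p_i)$. In both cases \eqref{R} gives
\begin{equation}\label{z}
z_{i,\lambda}'=\lambda^*\big(f(p_{i-1})-z_{i,\lambda}\big),\qquad p_i'=\lambda(z_{i,\lambda}-p_i).
\end{equation}

\begin{thm}\label{perm}
On $\A$ we have $z_{i,\lambda}\in f(J)$, and $J\subset f(J)\subset(0,\infty)$. In particular, \eqref{R} is permanent.
\end{thm}

\begin{proof}
At a point of $\A$ where $z_{i,\lambda}$ is largest or smallest, its derivative along the solution vanishes. Hence $z_{i,\lambda}=f(p_{i-1})\in f(J)$ at that point. Likewise, where $p_i$ is extremal we have $p_i=z_{i,\lambda}\in f(J)$. Thus all coordinates of points of $\A$ lie in the compact interval $f(J)\subset(0,\infty)$.
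\end{proof}

An equilibrium has $m_i=p_i=f(p_{i-1})$. Since $f\circ f\circ f$ is decreasing, $E$ is the only one. We recall its linear analysis.

\begin{thm}[\cite{EL}]\label{local}
The equilibrium $E$ is locally exponentially stable if $\gamma<\Gamma$ and unstable if $\gamma>\Gamma$. For $\gamma=\Gamma$, no eigenvalue has positive real part.
\end{thm}

\begin{proof}
The eigenvalues $\zeta$ solve $(1+\zeta)(1+\zeta/\beta)\in\{-\gamma,\gamma e^{\pm \mathrm i\pi/3}\}$. The line $\operatorname{Re}\zeta=s\ge0$ is mapped by the left-hand side onto the set of points $X+\mathrm iY$ with
\[
X=\frac{(1+s)(\beta+s)}{\beta}-\frac{\beta Y^2}{(1+\beta+2s)^2}.
\]
As $s$ grows, this expression increases from $1-\nu Y^2/4$ to $\infty$. So $-\gamma$ only gives stable eigenvalues, while $\gamma e^{\pm \mathrm i\pi/3}$ gives an unstable (respectively, imaginary) one exactly when $\gamma/2-1+3\nu\gamma^2/16$ is positive (respectively, zero). The positive root of this polynomial is $\Gamma$.
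\end{proof}

For later use we note that, since $\sqrt{1+3\nu}\ge1+\nu$,
\begin{equation}\label{Gfacts}
1-\frac\Gamma2=\frac{3\nu\Gamma^2}{16},\qquad \Gamma\le\frac4{2+\nu}.
\end{equation}

\section{Global attractivity of the positive equilibrium}

The first lemma shows that, in a suitable coordinate, the gain at $K$ bounds all slopes of $f$. It takes the place of the Allwright--Singer criterion \cite{Al,Si} used in \cite{FP}. Changes of variable of this kind are also used for tree recursions in statistical mechanics \cite{SST}.

\begin{lem}\label{weight}
Assume (H). There is an affine function $\rho(p)=1+\varepsilon(p-K)$ such that, for all $p>0$,
\begin{equation}\label{rho}
\rho(f(p))>0,\qquad |f'(p)|\,\rho(p)\le\gamma\,\rho(f(p)),
\end{equation}
and the last inequality is strict for $p\ne K$.
\end{lem}

\begin{proof}
Put $g=(|f'|/\gamma)^{-1/(1+\gamma)}$, so that $g(K)=1$ and $f'=-\gamma g^{-1-\gamma}$. The left-hand side of (H) equals $-(1+\gamma)g''/g$, hence $g$ is strictly convex. Let $\rho$ be its tangent at $K$, so that $\varepsilon=g'(K)$ and $\rho(p)<g(p)$ for $p\neq K$.

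The function $g^{-\gamma}-\rho\circ f$ vanishes at $K$. Its derivative $f'\cdot(g'-\varepsilon)$ is positive to the left of $K$ and negative to the right. Thus $\rho\circ f\ge g^{-\gamma}>0$. Finally, for $p\ne K$,
\[
|f'|\rho=\gamma g^{-\gamma}\,\rho/g<\gamma g^{-\gamma}\le\gamma\,\rho\circ f.\qedhere
\]
\end{proof}

By Theorem \ref{perm} and \eqref{rho}, $\rho$ is positive on $f(J)$, and therefore on $J$.

\subsection{The case of small gain}

When $\gamma\le1$, the argument of \cite{FP} can be completed at once. If $J$ has positive length, then $J\subset f(J)$ and \eqref{rho} give
\[
\int_J\frac{dp}{\rho(p)}\le\int_{f(J)}\frac{dp}{\rho(p)}=\int_J\frac{|f'(p)|}{\rho(f(p))}\,dp<\gamma\int_J\frac{dp}{\rho(p)},
\]
which is impossible. Hence $J=\{K\}$ and $\A=\{E\}$. This recovers the known small gain criterion \cite{Al,En}.

For $\gamma>1$ the fixed point of $f$ is repelling, and the inclusion $J\subset f(J)$ no longer suffices.

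\subsection{The case of arbitrary gain}

On $\A$ we introduce the velocities
\[
w_i=\frac{p_i'}{\rho(p_i)},\qquad W_{i,\lambda}=\frac{z_{i,\lambda}'}{\rho(z_{i,\lambda})},
\]
which are continuous functions of the state. Since $\rho$ is affine, we have $\rho(z_{i,\lambda})=\rho(p_i)(1+\varepsilon w_i/\lambda)$ and $p_i''=\rho(p_i)(w_i'+\varepsilon w_i^2)$. Therefore
\begin{equation}\label{W}
\lambda+\varepsilon w_i>0,\qquad W_{i,\lambda}=w_i+\frac{w_i'}{\lambda+\varepsilon w_i}.
\end{equation}
A second use of extremal points gives the bounds we need.

\begin{lem}\label{bounds}
Assume (H) and let $\lambda_0=\min\{1,\beta\}$. Then $-\lambda_0<\varepsilon w_i\le\gamma\lambda_0$ on $\A$.
\end{lem}

\begin{proof}
We may suppose that $\varepsilon\ne0$. The lower bound is contained in \eqref{W}. Fix $i,\lambda$ and write $W=W_{i,\lambda}$. From \eqref{z},
\[
\lambda^*+\varepsilon W=\lambda^*\rho(f(p_{i-1}))/\rho(z_{i,\lambda})>0.
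\]
Logarithmic differentiation gives
\[
W'=-(\lambda^*+\varepsilon W)(W+\sigma w_{i-1}),\qquad 
\sigma=\frac{|f'(p_{i-1})|\rho(p_{i-1})}{\rho(f(p_{i-1}))}\in(0,\gamma].
\]
At a point of $\A$ where $\varepsilon W$ is maximal, it follows that $\varepsilon W=-\sigma\varepsilon w_{i-1}\le\gamma\lambda_0$. At a point where $\varepsilon w_i$ is maximal, \eqref{W} gives $w_i=W$.
\end{proof}

Next we obtain two dissipation inequalities for each gene, one for each order of its steps.

\begin{lem}\label{storage}
Assume (H) and $\gamma\le\Gamma$. There are continuous functions $H_{i,\lambda}$ on $\A$, differentiable along solutions, such that
\begin{equation}\label{diss}
H_{i,\lambda}'\le-W_{i,\lambda}^2-\Gamma\,W_{i,\lambda}\,w_{i-1},
\end{equation}
with strict inequality whenever $W_{i,\lambda}\ne0$.
\end{lem}

\begin{proof}
Write $p=p_{i-1}\in J$, $z=z_{i,\lambda}\in f(J)$ and $W=W_{i,\lambda}=\lambda^*(f(p)-z)/\rho(z)$. Define
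\[
H_{i,\lambda}=\Gamma\lambda^*\int_{f^{-1}(z)}^{p}\frac{z-f(u)}{\rho(z)\rho(u)}\,du .
\]
The integrand vanishes at the lower limit, and
\[
\frac{\partial}{\partial z}\,\frac{z-f(u)}{\rho(z)}=\frac{\rho(f(u))}{\rho(z)^2}.
\]
Hence
\[
H_{i,\lambda}'=-\Gamma Ww_{i-1}+\frac{\Gamma\lambda^*W}{\rho(z)}\,I,\qquad I=\int_{f^{-1}(z)}^p\frac{\rho(f(u))}{\rho(u)}\,du .
\]
Suppose that $W\ne0$. Then $I$ has the sign of $z-f(p)$, which is opposite to that of $W$. By Lemma \ref{weight}, $|I|>|z-f(p)|/\gamma$. So the last term is smaller than $-(\Gamma/\gamma)W^2\le-W^2$. If $W=0$, both sides of \eqref{diss} vanish.
\end{proof}

We shall add the six inequalities \eqref{diss} with suitable weights. What has to be shown is that the resulting right-hand side is nonpositive, up to a total derivative. This is the purpose of the next lemma. Set
\[
k=\frac{|1-\beta|}{1+\beta}\in[0,1),\qquad a=1+k,\qquad b=1-k,
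\]
so that $\nu=ab=1-k^2$. For $x\in\R^3$, put
\[
\tau=\frac{x_1+x_2+x_3}3,\quad \xi_i=x_i-\tau,\quad \eta_i=\frac{x_{i-1}-x_{i+1}}{\sqrt3},\quad y_i=\frac{2x_{i-1}+x_i}{\sqrt3}=\eta_i+\sqrt3\tau .
\]
For $x_i>-1/a$ and $v\in\R^3$, define
\begin{align*}
\mathcal L(x,v)&=\sum_i\Big[y_i^2+\sum_{c=a,b}\Big(\frac{c\,v_i^2}{2(1+cx_i)^2}+\frac{y_iv_i}{1+cx_i}\Big)\Big]+\frac{12}{\nu}\tau^2,\\
U(x)&=\frac{2k^2}{3\sqrt3}\sum_ix_i^2(x_{i-1}-x_{i+1})+\frac{3\sqrt3}{2}k\tau^2 .
\end{align*}
Sums over $c=a,b$, or over $\lambda=1,\beta$, always have two terms, even if $\beta=1$.

\begin{lem}\label{algebra}
If $-1/a<x_i\le\Gamma/a$ for all $i$, then $\mathcal L(x,v)\ge\nabla U(x)\cdot v$ for every $v\in\R^3$.
\end{lem}

\begin{proof}
Put $P_i=\xi_i\eta_i$. Differentiation gives $\partial_iU=2k^2P_i+\sqrt3k\tau$. Below we omit the index $i$, and $\sum$ denotes summation over $i$.

\smallskip
{\it Step 1.} We eliminate $v$. Let
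\[
\phi_a=k\big(axP-\tau\eta+\sqrt3\,\tau/a\big),\qquad \phi_b=k\big(-bxP+\tau\eta+\sqrt3\,\tau x\big).
\]
Using $\tau\eta=x\eta-P$, we find
\begin{equation}\label{factor}
a\phi_a-ky=k(1+ax)(aP-\eta),\qquad b\phi_b+ky=k(1+bx)(\eta-bP+\sqrt3\tau).
\end{equation}
For $u=v/(1+cx)$, the inequality $(u+y-\phi_c)^2\ge0$ yields
\[
\frac c2u^2+yu\ge\big((1-c)y+c\phi_c\big)u-\frac c2(y-\phi_c)^2 .
\]
Add these inequalities for $c=a,b$. By \eqref{factor}, the coefficient of $v$ on the right becomes $2k^2P+\sqrt3k\tau$. Since $a+b=2$, we obtain
\[
\mathcal L\ge\nabla U\cdot v+N+\frac{12}\nu\tau^2,\qquad N=\sum\Big[y(a\phi_a+b\phi_b)-\frac{a\phi_a^2+b\phi_b^2}{2}\Big].
\]
It remains to prove that $N+12\tau^2/\nu\ge0$.

\smallskip
{\it Step 2.} We compute $N$. Since $\sum\xi=0$, there are $R\ge0$ and $\theta$ such that $\xi_i=R\cos(\theta+2\pi i/3)$, and then $\eta_i=R\sin(\theta+2\pi i/3)$. With $S=\sin3\theta$ and $C=\cos3\theta$,
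\begin{gather*}
\sum\eta=\sum\xi\eta=\sum\xi^3\eta=0,\qquad \sum\xi^2=\sum\eta^2=\tfrac32R^2,\\
\sum\xi^2\eta=\tfrac34R^3S,\qquad \sum\xi\eta^2=-\tfrac34R^3C,\qquad\sum P^2=\tfrac38R^4 .
\end{gather*}
From $a\phi_a+b\phi_b=4k^2xP-2k^2\tau\eta+\sqrt3k\tau(1+bx)$ we get
\[
\sum y(a\phi_a+b\phi_b)=k^2\Big[4\sum P^2+3\tau R^3(\sqrt3S-C)-3\tau R^2\Big]+9k\tau^2(1+b\tau).
\]
Also, $(a\phi_a^2+b\phi_b^2)/2$ equals $k^2$ times
\begin{multline*}
(1+3k^2)x^2P^2-2(1+k^2)\tau xP\eta+\tau^2\eta^2+\sqrt3\tau(axP-\tau\eta)\\
+\frac{3\tau^2}{2a}-\sqrt3\,b\tau x(bxP-\tau\eta)+\frac32b\tau^2x^2 .
\end{multline*}
Here $\sum xP\eta=\frac38R^4-\frac34\tau R^3C$, $\sum xP=\frac34R^3S$, $\sum x^2P=\frac32\tau R^3S$ and $\sum x\eta=0$. Consequently,
\begin{equation}\label{N}
N=k^2\sum\big(4-(1+3k^2)x^2\big)P^2+k^2B\,\tau R^2+G\,\tau^2,
\end{equation}
where
\begin{align*}
B&=-3+\tfrac34(1+k^2)R^2+\tfrac34R\big(\sqrt3(3-k)S-4C\big),\\
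G&=9k(1+b\tau)-k^2\Big[\tfrac32(1+k^2)R^3C+\tfrac9{2a}+\tfrac32R^2-\tfrac{3\sqrt3}2b^2R^3S+\tfrac32b\sum x^2\Big].
\end{align*}

{\it Step 3.} We estimate the three terms of \eqref{N}. The $x_i$ lie in an interval of length at most $3/a$. On the corresponding cube, the convex function $\sum\xi^2$ is largest at a vertex, so $\sum\xi^2\le\frac23(3/a)^2$. Thus
\[
R\le2/a,\qquad (1+k^2)R^2\le4,\qquad |x_i|\le\Gamma/a\le2/a .
\]

Since $1+3k^2\le a^2$, \eqref{Gfacts} gives
\begin{equation}\label{Abound}
\sum\big(4-(1+3k^2)x^2\big)P^2\ge\tfrac38(4-\Gamma^2)R^4\ge AR^4,\qquad A:=\frac{3\nu(4+\nu)}{2(2+\nu)^2}.
\end{equation}

The first two terms of $B$ have their sum in $[-3,0]$. Using $k(3-k)\le a$ and $k/a\le1/2$, we obtain
\[
k|B|\le3k+\frac{3k}{2a}\sqrt{3(3-k)^2+16}\le3k+\frac32\sqrt7<3k+4 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Bbound}
k^2B^2\le25(1+k^2).
\end{equation}

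As $\tau>-1/a$, we have $9k(1+b\tau)\ge18k^2/a$. The first two terms in the bracket defining $G$ add up to at most $12/a+9/(2a)<18/a$. The other three add up to at most $6/a^2+21b^2/a^3+18b/a^2$. On $[0,1]$ one has $k^2b\le4/27$, $k^2b^3\le1/25$ and $k^2b^2\le1/16$. Hence
\begin{equation}\label{Gbound}
\nu G\ge-\big(6k^2b+21k^2b^3+18k^2b^2\big)\ge-\Big(\frac89+\frac{21}{25}+\frac98\Big)>-3 .
\end{equation}

{\it Step 4.} From \eqref{N}, \eqref{Abound} and \eqref{Gbound},
\[
N+\frac{12}\nu\tau^2\ge A\,(kR^2)^2+kB\,(kR^2)\,\tau+\frac9\nu\tau^2 .
\]
This quadratic form in $(kR^2,\tau)$ is nonnegative provided that $k^2B^2\le36A/\nu$. With $s=k^2\in[0,1)$, we have $36A/\nu=54(5-s)/(3-s)^2$, and
\[
54(5-s)-25(1+s)(3-s)^2=45-129s+125s^2-25s^3\ge45-129s+100s^2 .
\]
The last polynomial is positive, because $129^2<18000$. In view of \eqref{Bbound}, the proof is finished.
\end{proof}

We can now prove our main result.

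\begin{thm}\label{main}
Assume (H) and let $\beta>0$. The equilibrium $E$ of \eqref{R} is globally asymptotically stable if and only if $\gamma\le\Gamma$.
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{local}. Let $\gamma\le\Gamma$, and put
\[
h=\frac{2\beta}{1+\beta},\qquad \kappa=\frac{\sqrt3\,\Gamma}4,\qquad c=c(\lambda)=\frac h\lambda .
\]
The two values of $c$ are $a$ and $b$, with $h/\lambda_0=a$. By \eqref{Gfacts}, $\kappa^2\nu=1-\Gamma/2$.

\smallskip
{\it Step 1.} Suppose first that $\varepsilon\ne0$. On $\A$, set $x_i=\varepsilon w_i/h$ and $v_i=x_i'/(\kappa h)$. Lemma \ref{bounds} gives $-1/a<x_i\le\Gamma/a$, and \eqref{W} becomes
\[
\frac\varepsilon hW_{i,\lambda}=x_i+\frac{\kappa c\,v_i}{1+cx_i}.
\]
Therefore \eqref{diss} reads
\begin{equation}\label{diss2}
\frac{\varepsilon^2}{h^2}H_{i,\lambda}'\le-\Big[x_i^2+\Gamma x_ix_{i-1}+\frac{\kappa^2c^2v_i^2}{(1+cx_i)^2}+\frac{\kappa c\,v_i(2x_i+\Gamma x_{i-1})}{1+cx_i}\Big].
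\end{equation}
Multiply \eqref{diss2} by $1/(2\kappa^2c)$ and sum over $i$ and $\lambda$. The terms of the bracket that do not contain $v$ give
\[
\frac1{\kappa^2\nu}\sum_i(x_i^2+\Gamma x_ix_{i-1})=\sum_ix_i^2+\frac{24}{\nu\Gamma}\tau^2=\sum_iy_i^2+\Big(\frac{24}{\nu\Gamma}-6\Big)\tau^2 .
\]
The last coefficient is at least $12/\nu$, by \eqref{Gfacts}. For the terms linear in $v$, note that
\[
\frac{2x_i+\Gamma x_{i-1}}{2\kappa}=y_i+\Big(\frac1\kappa-\frac1{\sqrt3}\Big)x_i .
\]
Let $\Phi$ be a primitive on $(-1/a,\infty)$ of
\[
\Big(\frac1\kappa-\frac1{\sqrt3}\Big)\Big(\frac s{1+as}+\frac s{1+bs}\Big),
\]
and define
\[
V=\frac{\varepsilon^2}{h^2}\sum_{i,\lambda}\frac{H_{i,\lambda}}{2\kappa^2c(\lambda)}+\frac1{\kappa h}\Big(U(x)+\sum_i\Phi(x_i)\Big).
\]
This function is continuous on $\A$. By the above computation and Lemma \ref{algebra},
\[
V'\le-\mathcal L(x,v)+\nabla U(x)\cdot v\le0 .
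\]
By Lemma \ref{storage}, $V'<0$ unless all the $W_{i,\lambda}$ vanish.

\smallskip
{\it Step 2.} If $\varepsilon=0$, set $x_i=w_i/h$ instead. The same computation applies, with the factor $\varepsilon^2$ and all denominators $1+cx_i$, $1+as$, $1+bs$ replaced by $1$. In place of $\mathcal L$ we get $\sum_i(v_i+y_i)^2+12\tau^2/\nu\ge0$. Taking $U=0$, we obtain a function $V$ with the same properties.

\smallskip
{\it Step 3.} If $V$ is constant along a solution in $\A$, then all $W_{i,\lambda}$ vanish identically. By \eqref{z}, each $f(p_{i-1})=z_{i,\lambda}$ is then constant. Hence the $p_i$ are constant, and the solution is $E$.

Now take any solution in $\A$. Since $V$ is monotone along it, $V$ is constant on its $\alpha$-limit set and on its $\omega$-limit set. These sets are invariant, so both equal $\{E\}$. Thus $V$ has the same limit as $t\to\pm\infty$, and must be constant along the solution. We conclude that $\A=\{E\}$.
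\end{proof}

\begin{rmk}
Adding storage functions around a loop is the strategy of \cite{AS1,AS2}. The functions $H_{i,\lambda}$ differ from theirs in that they measure velocities, as in Krasovskii's method. For a power law $f$, they reduce to Volterra's functions of the ratios $f(p_{i-1})/z_{i,\lambda}$. Combining two first order filters is reminiscent of the multipliers of Zames and Falb \cite{ZF}. This combination, together with the cubic term in $U$, is what allows us to pass the secant bound $4/3$.
\end{rmk}

\begin{rmk}
The problem degenerates as $\beta\to0$. In this limit, after rescaling time, $m_i=f(p_{i-1})$ and $\Gamma=2$. For the power law $f(p)=p^{-2}$, the ratios $Z_i=f(p_{i-1})/p_i$ then satisfy $Z_i'=Z_i(3-Z_i-2Z_{i-1})$. This is a May--Leonard system \cite{ML} with a continuum of periodic orbits, which explains why the constant $A$ in \eqref{Abound} vanishes with $\nu$.
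\end{rmk}

For the original model, no extra hypothesis is needed.

\begin{cor}\label{corHill}
Let $f$ be given by \eqref{Hill}, and let $\beta>0$.
\begin{itemize}
\item[(i)] $E$ is globally asymptotically stable if and only if $\gamma\le\Gamma$. In particular, it is globally asymptotically stable whenever it is stable.
\item[(ii)] $E$ is globally asymptotically stable for all $\alpha>0$, $\alpha_0\ge0$ if and only if $n\le\Gamma$.
\item[(iii)] If $\alpha_0=0$ and $n>\Gamma$, then $E$ is globally asymptotically stable if and only if
\[
\alpha\le\frac n{n-\Gamma}\Big(\frac\Gamma{n-\Gamma}\Big)^{1/n}.
\]
\end{itemize}
\end{cor}

\begin{proof}
We have
\[
\gamma=\frac{K|f'(K)|}{f(K)}\le\frac{nK^n}{1+K^n}<n,
\]
with equality in the middle when $\alpha_0=0$. Moreover,
\[
p^2Sf(p)=\frac{1-n^2}2,\qquad \frac{pf''(p)}{f'(p)}=n-1-\frac{2np^n}{1+p^n}\in(-n-1,\,n-1).
\]
If $n>1$, the inequality $\frac{\gamma-1}{\gamma+1}<\frac{n-1}{n+1}$ shows that $p^2$ times the left-hand side of (H) is smaller than $\frac{1-n^2}2+\frac{(n-1)(n+1)}2=0$. If $n=1$, then $Sf=0$, $f''\ne0$ and $\gamma<1$. Thus (H) holds in both cases, and (i) follows from Theorems \ref{local} and \ref{main}.

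For $\alpha_0=0$ we have $\alpha=K(1+K^n)$, so $\gamma$ increases from $0$ to $n$ with $\alpha$. If $n>\Gamma$, it equals $\Gamma$ when $K^n=\Gamma/(n-\Gamma)$. This gives (iii) and, together with $\gamma<n$, also (ii).
\end{proof}

\begin{exmp}
Take $n=2$, $\alpha_0=0$ and $\beta=1/5$, so that $\Gamma=4/(1+\sqrt{8/3})\approx1.519$. The small gain criterion covers $\alpha\le2$. A criterion limited to $\gamma\le4/3$ can cover at most $\alpha\le3\sqrt2\approx4.24$. Corollary \ref{corHill} gives global asymptotic stability up to and including the Hopf value $\alpha\approx7.39$.
\end{exmp}

\begin{exmp}
Let $n=3/2$. The condition $n\le\Gamma$ is equivalent to $4\beta^2-19\beta+4\ge0$. Hence, if $\beta\le0.22$ or $\beta\ge4.53$, all solutions converge to $E$, whatever the promoter strength and the leakage.
\end{exmp}

\section{Conclusions}

We have shown that the linear stability diagram of the repressilator is also its global stability diagram, with the boundary belonging to the stable region. The result covers all parameters in \eqref{R}--\eqref{Hill} and, more generally, all repression functions satisfying (H). In particular, nonconstant periodic solutions can only exist when the equilibrium is unstable.

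The approach of \cite{FP,MR} enters in two places. Extremal points provide the interval $J$ and the velocity bounds of Lemma \ref{bounds}, and the Schwarzian condition lets the gain at the equilibrium control all slopes of $f$. The dependence on $\beta$ comes from using both orders of the mRNA and protein steps.

Some questions remain. Lemmas \ref{weight}--\ref{storage} do not use the number of genes, but Lemma \ref{algebra} does, and we have not proved its analogue for the odd rings of five or more genes studied in \cite{Mu}. Our proof also requires the three genes to be identical, and it does not decide whether the periodic orbit is unique when $\gamma>\Gamma$.

\end{document}
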